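\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Virtual $1$-domination of $3$-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an irreducible oriented $3$-manifold with tori boundary and positive simplicial volume virtually $1$-dominates every compact oriented $3$-manifold with tori boundary. For cusped hyperbolic manifolds, this lowers the degree in a theorem of Sun from $8$ to $1$. More generally, we determine which $3$-manifolds virtually dominate all $3$-manifolds with tori boundary, and which virtually dominate all $3$-manifolds with boundary. In both cases degree $1$ is attained. This answers two questions of Sun.
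\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $3$-manifolds are compact, connected and oriented, and finite covers are connected. By \emph{tori boundary} we mean a nonempty boundary consisting of tori. A map $f:M\to N$ is \emph{proper} if $f(\partial M)\subset\partial N$. Using collars, such a map can be deformed through proper maps until $f^{-1}(\partial N)=\partial M$. Its degree is the integer $d$ with $f_*[M,\partial M]=d[N,\partial N]$. We say that $M$ \emph{virtually $d$-dominates} $N$ if some finite cover of $M$ has a proper degree-$d$ map to $N$, and that $M$ \emph{virtually dominates} $N$ if this holds for some $d\neq0$.

Motivated by a question of Carlson and Toledo \cite{CT}, Gaifullin \cite{Gai} found in every dimension a closed manifold that virtually dominates all closed manifolds. In dimension three, Sun \cite{Sun1} showed that every closed hyperbolic manifold has this property, with degree $2$. Liu and Sun \cite{LS} lowered the degree to $1$, and Sun \cite{Sun2} extended their theorem to all closed $3$-manifolds with positive simplicial volume. For manifolds with boundary, the strongest result we know of is the following.

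\begin{theorem}[{Sun \cite[Theorems 1.2 and 1.3]{Sun3}}]\label{old}
Let $M$ be a cusped hyperbolic $3$-manifold, or a mixed $3$-manifold with tori boundary in which some hyperbolic piece meets $\partial M$. Then $M$ virtually $8$-dominates every $3$-manifold with tori boundary.
\end{theorem}

Sun asked whether every $3$-manifold with tori boundary and positive simplicial volume virtually dominates, or virtually $1$-dominates, all $3$-manifolds with tori boundary \cite[Question 1.4]{Sun3}. He also asked which $3$-manifolds virtually dominate all $3$-manifolds with boundary \cite[Question 1.5]{Sun3}. Our first result gives the optimal degree in Theorem \ref{old} and removes the hypothesis on the position of the hyperbolic piece.

\begin{theorem}\label{tori}
Let $M$ be an irreducible $3$-manifold with tori boundary and positive simplicial volume. Then $M$ virtually $1$-dominates every $3$-manifold with tori boundary.
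\end{theorem}

This is a special case of a classification, for which we recall the standard decompositions. Cut $M$ along essential spheres and discs and cap off the spheres. We call the resulting irreducible, $\partial$-irreducible manifolds the \emph{factors} of $M$. The torus decomposition cuts a factor with nonempty boundary, other than a ball, into Seifert pieces, cusped hyperbolic pieces, and atoroidal pieces having a boundary component of genus at least $2$. A piece of the third kind is cut further by its characteristic annuli, whose boundaries lie on the higher genus components. The resulting parts are $I$-bundles over surfaces of negative Euler characteristic, solid tori, thickened tori, and \emph{acylindrical pieces}; see \cite[Chapter 5]{CM}. After its frontier annuli and boundary tori are deleted, an acylindrical piece carries a complete finite volume hyperbolic metric with nonempty totally geodesic boundary.

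\begin{theorem}\label{main}
Let $M$ be a $3$-manifold with nonempty boundary.
\begin{enumerate}
\item If some factor of $M$ with nonempty boundary has a cusped hyperbolic piece or an acylindrical piece, then $M$ virtually $1$-dominates every $3$-manifold with tori boundary. Otherwise $M$ does not virtually dominate the figure-eight knot exterior.
\item If some factor of $M$ has an acylindrical piece, then $M$ virtually $1$-dominates every $3$-manifold with nonempty boundary. Otherwise $M$ does not virtually dominate any compact hyperbolic $3$-manifold with connected totally geodesic boundary.
\end{enumerate}
\end{theorem}

Thus Sun's first question has a positive answer for irreducible manifolds. Some such assumption is needed, as the connected sum of a closed hyperbolic manifold and a solid torus shows. Part (2) answers the second question. Sun observed that $M$ must have a higher genus boundary component and a double with positive simplicial volume. These two conditions do not suffice, since the boundary connected sum of two figure-eight knot exteriors satisfies both. In the positive cases one also gets $\pi_1$-surjective maps of every degree $d\ne0$, by applying the theorem to the connected sum of $|d|$ copies of $\pm N$.

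The proofs in \cite{Sun1,LS,Sun2,Sun3} use good pants to build an immersed $2$-complex modelled on the $2$-skeleton of $N$, and then embed it in a finite cover by separability. We keep the last step, but the construction is different. Good pants enter only through the existence of many closed quasi-Fuchsian surfaces \cite{KM,CF}.

Suppose that $M$ is hyperbolic. We take a compression body $C$ whose interior covers the interior of $M$, and map it onto one half of a Heegaard splitting of $N$. This map sends $\partial_+C$ into the other half, a handlebody, so there it is described by a system of disjoint labelled curves. Our geometric result, Theorem \ref{surface}, says that two copies of a curve with opposite co-orientations, lying in two copies of $C$, bound a compact surface in a suitable cover. Hence it suffices to add degree-zero maps $C\to N$ until all curves cancel in pairs. The obstructions to this are a homology class and a quadratic form modulo $2$, and both can be removed.

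Several ingredients have predecessors. The group of curves in Section \ref{curves} plays the role of the panted cobordism group of Liu and Markovic \cite{LM}. Its element of order at most $2$ is the analogue of the $\Z/2$ obstruction overcome in \cite{LS}. The subgroups built in Section \ref{geometry} are virtual joins, in the spirit of \cite{Git,BC,MM}. The surfaces that run along the boundary in Section \ref{acyl} are reminiscent of the tubing used in \cite{CLR}.

Sections \ref{prelim} and \ref{curves} contain preliminaries. Section \ref{reduction} reduces Theorem \ref{main} to a statement about hyperbolic manifolds. Section \ref{construction} proves that statement modulo Theorem \ref{surface}, which is proved in Section \ref{geometry}.

\section{Preliminaries on Kleinian groups and separability}\label{prelim}

Kleinian groups are assumed torsion-free. We write $\Lambda(J)$ and $\Omega(J)$ for the limit set and domain of discontinuity of $J$, and $\mathcal M(J)=(\HH\cup\Omega(J))/J$ for its Kleinian manifold. Given a lattice $G^+$, a \emph{surface circle} is the limit set of a convex cocompact closed surface subgroup of $G^+$. The ubiquity theorem of Kahn--Markovic \cite{KM} and Cooper--Futer \cite[Theorem 1.1]{CF} gives the following.

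\begin{theorem}\label{ubiq}
Let $G^+<\mathrm{PSL}_2(\mathbb C)$ be a lattice. Every point of $S^2$ lies in arbitrarily small Jordan domains bounded by surface circles.
\end{theorem}

The next theorem is due to Minasyan and Mineh \cite[Theorem 2.2]{MM}. It builds on the case of one subgroup, due to Agol \cite{Ago} and Wise \cite{Wis}.

\begin{theorem}\label{sep}
In a finitely generated Kleinian group, any product of finitely many finitely generated subgroups is closed in the profinite topology.
\end{theorem}

By Scott's criterion \cite{Sco}, it follows that if $\pi_1M$ is Kleinian, then any compact connected submanifold $Q$ of a covering space of $M$ embeds, over $M$, in a finite cover of $M$. To see this, first lift $Q$ to the cover corresponding to the image of $\pi_1Q$.

\begin{theorem}\label{finite}
Let $G^+$ be a lattice.
\begin{enumerate}
\item \textup{(\cite{Can,Ago0,CG})} A finitely generated subgroup $J<G^+$ with $\Omega(J)\neq\emptyset$ is geometrically finite.
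\item \textup{(\cite{SS})} If $J_1,J_2<G^+$ are geometrically finite, so is $J_1\cap J_2$. Any point of $\Lambda(J_1)\cap\Lambda(J_2)$ outside $\Lambda(J_1\cap J_2)$ is a parabolic fixed point of both groups whose two stabilizers intersect trivially.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{semi}
Let $X$ be an irreducible, $\partial$-irreducible $3$-manifold with nonempty boundary. Let $Q$ be a compact connected manifold obtained by gluing finite covers of pieces of the torus decomposition of $X$ along tori, compatibly with the projections. Then $Q$ embeds, over $X$, in a finite cover of $X$.
\end{lemma}

\begin{proof}
For tori boundary or empty boundary, this is Liu's lemma on finite semi-covers \cite[Lemma 6.2]{Liu}. In general, as in \cite{SunS}, cap each higher genus boundary component with a compact hyperbolic manifold with totally geodesic boundary. The capped pieces are hyperbolic of finite volume. By Theorem \ref{sep}, each piece of $Q$ embeds in a finite cover of the corresponding capped piece. Apply Liu's lemma to the enlarged manifold, and take the component of the preimage of $X$ that contains $Q$.
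\end{proof}

\section{Preliminaries on curves in a surface}\label{curves}

Let $F$ be a closed oriented surface. A \emph{multicurve} is a finite disjoint union of smooth co-oriented simple closed curves. Curves may be inessential, and we do not identify isotopic curves. A multicurve has a dual class in $H^1(F;\Z)$, and we write $x\cdot y$ for the cup product pairing.

Let $\mathcal G(F)$ be the abelian group generated by the co-oriented simple closed curves, subject to two kinds of relations. Reversing the co-orientation changes the sign, and the sum of the components of a null-homologous multicurve is zero.

\begin{lemma}\label{group}
\begin{enumerate}
\item The image of a multicurve in $\mathcal G(F)$ depends only on its dual class $x$. We denote it by $\br x$.
\item If $x\cdot y=0$, then $\br{x+y}=\br x+\br y$. In particular $\br{nx}=n\br x$.
\item Suppose $\alpha_0\cdot\beta_0=1$, and let $\mathcal V$ be the orthogonal complement of $\alpha_0,\beta_0$. There is $\delta\in\mathcal G(F)$ with $2\delta=0$ such that
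\[
\br{x+y}=\br x+\br y+(x\cdot y)\delta\qquad\text{for all }x,y\in\mathcal V.
\]
\end{enumerate}
\end{lemma}

Part (1) is a standard connectivity statement; compare \cite{Hat}. The formula in (3) is that of the quadratic form of a spin structure \cite{Joh}.

\begin{proof}
(1) Disjoint homologous multicurves have the same image. Every multicurve is the preimage of a regular value of a smooth map $u:F\to S^1$, and its image is therefore independent of the regular value. Let $z\ne z'$ be regular values of $u$, and let $u'$ be $C^1$-close to $u$. Then $z'$ is a regular value of $u'$, and $u'^{-1}(z')$ is disjoint from $u^{-1}(z)$. So the image is locally constant along a smooth homotopy of $u$.

(2) The two classes lie in a Lagrangian summand. Since the mapping class group surjects onto the symplectic group, this summand has a basis dual to disjoint curves. Parallel copies of these curves represent $x$ and $y$ disjointly.

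(3) Put $n=x\cdot y$, so that $(x+\alpha_0)\cdot(y-n\beta_0)=0$. Expanding $\br{x+y+\alpha_0-n\beta_0}$ in two ways by (2), we get
\[
\br{x+y}-\br x-\br y=\br{\alpha_0}-n\br{\beta_0}-\br{\alpha_0-n\beta_0}=:e(n).
\]
We may assume that $\mathcal V$ contains classes with $\alpha\cdot\beta=1$. Expanding $\br{(\alpha+n\beta)+\beta}$ gives $e(n+1)=e(n)+e(1)$. Exchanging $\alpha$ and $\beta$ gives $e(1)=e(-1)$. So $\delta=e(1)$ has the required properties.
\end{proof}

\section{Reduction of the domain and target in Theorem \ref{main}}\label{reduction}

From now on, we call a $3$-manifold with nonempty boundary \emph{hyperbolic} if the complement of its boundary tori has a complete finite volume hyperbolic metric with totally geodesic, possibly empty, boundary. In this section we deduce Theorem \ref{main} from the following result, which is proved in Section \ref{construction}.

\begin{theorem}\label{hyp}
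Let $M$ be hyperbolic and let $\Sigma$ be a component of $\partial M$.
\begin{enumerate}
\item Let $N$ have nonempty boundary, and tori boundary if $\Sigma$ is a torus. Then some finite cover $M'$ has a proper degree-$1$ map $f:M'\to N$ that is constant on each boundary component not lying over $\Sigma$.
\item If $\Sigma$ and $\partial N$ are both tori, we can also arrange the following. There are tori $T^1,\dots,T^k\subset\partial M'$ projecting homeomorphically to $\Sigma$, the map $f$ is constant on all other boundary components, and $\sum_j(f|_{T^j})_*:H_1(\Sigma)\to H_1(\partial N)$ is zero.
\item Let $\Sigma$ be a torus. Let $A_1,\dots,A_k$ be maps from $\Sigma$ to a torus $T'$ that kill a common slope and satisfy $\sum_j(A_j)_*=0$. Then there are a finite cover $M'$, distinct boundary tori $T^1,\dots,T^k$ projecting homeomorphically to $\Sigma$, and a map $M'\to T'$ that equals $A_j$ on $T^j$ and is constant on all other boundary components.
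\end{enumerate}
\end{theorem}

By a homotopy in a collar, the constant values can be moved to any chosen point.

\subsection{Reducing the target}\label{target}
Let $U_1$ be the figure-eight knot exterior. Let $U_2$ be the exterior of Thurston's knotted Y \cite[Section 3.3]{Thu}. It is a compact hyperbolic manifold with connected totally geodesic boundary. Since it is the complement of a handlebody in $S^3$, its group is generated by loops that are freely homotopic into $\partial U_2$. We fix base points $*\in\partial U_i$.

Virtual $1$-domination is transitive. Indeed, a proper degree-$1$ map is $\pi_1$-surjective, so it pulls back a finite cover of the target to a connected cover, and it lifts to a degree-$1$ map between these covers. By Theorem \ref{hyp}(1), the positive statements of Theorem \ref{main} therefore reduce to the targets $U_1$ and $U_2$.

It also suffices to treat one factor $X$ of $M$. Let $X'\to U_i$ be a proper degree-$1$ map from a finite cover. Homotope it to equal $*$ on the preimages of the balls and discs along which $X$ is joined to the rest of $M$. As $\pi_1X$ is a retract of $\pi_1M$, the manifold $X'$ minus these balls embeds in a finite cover of $M$. Extend the map by the constant $*$.

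\subsection{Domains with an acylindrical piece}\label{acyl}

\begin{proposition}\label{propacyl}
An irreducible, $\partial$-irreducible $3$-manifold $X$ with an acylindrical piece $W$ virtually $1$-dominates $U_2$.
\end{proposition}

\begin{proof}
Let $Y$ be the piece of the torus decomposition that contains $W$. Its group is Kleinian. We will find a proper degree-$1$ map from a finite cover of $Y$ to $U_2$ that equals $*$ on all boundary tori. By Lemma \ref{semi}, such a map extends by $*$ to a finite cover of $X$.

{\bf Step I. A map on a cover of $W$.} Let $\partial_0W$ be the geodesic part of $\partial W$. Along each frontier annulus of $W$, attach a $2$-handle whose co-core has cone angle $2\pi/n$. The double of this orbifold is a Dehn filling of the double of $W$ along $\partial_0W$. For large $n$ it is hyperbolic by Thurston's Dehn filling theorem, and the reflection remains an isometry. So the orbifold is hyperbolic with totally geodesic boundary. By Selberg's lemma it is finitely covered by a manifold.

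Apply Theorem \ref{hyp}(1) to a higher genus boundary component of this manifold. We obtain a finite cover $W'$ of $W$ and a proper degree-$1$ map $f$ to $U_2$, defined on $W'$ with a $2$-handle attached along each frontier annulus. We may assume that $f$ equals $*$ on the boundary tori, and that on each handle $D^2\times I$ it factors through a loop $I\to U_2$ based at $*$.

Now discard the handles. The map $f:\partial_0W'\to\partial U_2$ sends the boundary curves to $*$ and has degree $1$. On each frontier annulus $E=S^1\times I$, we may assume that $f$ is a concatenation $u_k\cdots u_1$ of loops in the $I$-coordinate, each freely homotopic into $\partial U_2$.

{\bf Step II. Extending the map.} If $W$ is adjacent to itself along an annulus, we use two parallel copies of that annulus. The frontier annuli of $W$ lift to strips in the universal cover $\widetilde Y$, with dual tree $\mathcal T$. Call a vertex \emph{inner} if it lies over $W$, and \emph{outer} otherwise. In the same way, $\partial Y$ and its covers are cut into inner and outer regions. We use two facts.
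\begin{itemize}
\item[(a)] The two boundary lines of a strip lie in different components of $\partial\widetilde Y$, since the annuli are essential. Hence the dual tree of each component of $\partial\widetilde Y$ embeds in $\mathcal T$.
\item[(b)] Two different components of $\partial\widetilde Y$ cannot both meet two distinct strips at one inner vertex. Otherwise, by (a), they would meet this lift of $W$ in two geodesic boundary planes whose circles at infinity are tangent at two distinct parabolic points.
\end{itemize}

Fix a frontier annulus $E$ of $W'$, and let $e$ be its boundary curve at the start of the loop $u_k\cdots u_1$. It covers a curve in a component of $\partial Y$. Choose a finite cover of this component in which $e$ is an elevation of that curve, and pass to the further cover given by the universal cover of the dual graph. This is a tree of compact regions. Let $\Sigma_E$ be the half of it that is cut off by $e$ and begins with an outer region.

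Consider the cover of $Y$ corresponding to $\pi_1\Sigma_E$. By (a), its dual graph is a tree containing the dual tree of $\Sigma_E$. Each dividing curve $d$ of $\Sigma_E$, including $e$, lies in the boundary of its own compact separating annulus $E_d$. The annulus $E_e$ is a copy of $E$. Keep the side of $E_e$ that contains $\Sigma_E$, and glue it to $W'$ along $E$. Doing this for all $E$ gives a covering space $\widehat Y$ of $Y$.

For $1\le i\le k$, let $R_i$ be the union of the regions of $\Sigma_E$ at distance less than $2i$ from the first region. We call the curves $d\ne e$ of $\partial R_i$ \emph{exits}. Each exit leads from an inner region to an outer region. Push the union of $R_i$ and the annuli $E_d$ at its exits slightly off itself, to a compact surface $S_i$, keeping $S_{i+1}$ closer to $\Sigma_E$ than $S_i$. These surfaces are disjoint. The boundary of $S_i$ consists of a core curve of $E$ and, for each exit $d$ of $R_i$, a curve $d'\subset\partial\widehat Y$ parallel to the other boundary curve of $E_d$.

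Starting from $e$, we meet $S_k,\dots,S_1$ on $E$ in this order. So $f$ extends to $\widehat Y$ by sending a product neighbourhood $S_i\times I$ to the loop $u_i$, and everything else to $*$. Let $Q$ be the union of $W'$ and all these neighbourhoods.

We claim that the component of $\partial\widehat Y$ containing $d'$ meets $Q$ only in the annulus around $d'$. The union of $W'$ and the surfaces $\Sigma_E$ carries $\pi_1\widehat Y$, so its preimage spans a subtree $\mathcal T_0\subset\mathcal T$. Take a lift of $E_d$, with outer vertex $v$. Let $\Pi$ and $\Pi'$ be the components of $\partial\widetilde Y$ through its boundary lines, where $\Pi$ contains the lift of $\Sigma_E$. They are distinct by (a).

The dual tree of $\Pi'$ meets $\mathcal T_0$ in a subtree containing this lift of $E_d$. All neighbours of $v$ in $\mathcal T_0$ are inner vertices over $\Sigma_E$, and all edges of $\mathcal T_0$ at these vertices are strips meeting $\Pi$. By (b), the subtree cannot pass through any of these vertices, so it lies in the star of $v$. This star contains no lift of $W'$, and $d$ is the only exit represented in it. The claim follows.

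{\bf Step III. Passing to a finite cover.} Let $H$ be the image of $\pi_1Q$ in $\pi_1Y$. The boundary components of $\widetilde Y/H$ over a component $\Sigma\subset\partial Y$ correspond to the double cosets $Hg\,\pi_1\Sigma$. These are closed by Theorem \ref{sep}. So $Q$ embeds in a finite cover $Y'$ in such a way that components of $Q\cap\partial\widehat Y$ lying in different components of $\partial\widehat Y$ also lie in different components of $\partial Y'$. Extend $f|_Q$ by $*$.

On a boundary component containing some $d'$, the map factors through the loop $u_i$. So it can be homotoped into $\partial U_2$, with degree zero. All other boundary components already map into $\partial U_2$, and the tori map to $*$. The resulting proper map has the same degree as $f|_{\partial_0W'}$, namely $1$.
\end{proof}

\subsection{Domains with a cusped hyperbolic piece}

\begin{lemma}\label{absorb}
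Let $T$ be a boundary torus of a piece $Y$ of a torus decomposition. Let $A_1,\dots,A_k:T\to\partial U_1$ satisfy $\sum_j(A_j)_*=0$. Assume one of the following.
\begin{enumerate}
\item $Y$ is cusped hyperbolic, and the $A_j$ kill a common slope.
\item $Y=B\times S^1$, where $B$ has positive genus, and the $A_j$ kill the fiber.
\item $Y$ has a higher genus boundary component and no acylindrical piece.
\end{enumerate}
Then some finite cover $Y'$ has distinct boundary tori $T^1,\dots,T^k$ projecting homeomorphically to $T$, and a map $Y'\to\partial U_1$ that equals $A_j$ on $T^j$ and is constant on all other boundary tori.
\end{lemma}

\begin{proof}
Case (1) is Theorem \ref{hyp}(3). For the other cases, regard maps to $\partial U_1$ as classes in $H^1(\,\cdot\,;\Z^2)$. On a connected oriented surface, such a class can take any values on the boundary curves that sum to zero.

In case (2), let $B'$ be the $k$-fold cyclic cover of $B$ dual to a nonseparating curve. Assign the values of the $A_j$ to the $k$ lifts of the relevant boundary curve, and zero to all other boundary curves. Then take $Y'=B'\times S^1$.

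In case (3), the torus $T$ lies in a thickened torus $T\times[0,1]$. Each of its frontier annuli is adjacent to an $I$-bundle over a surface of negative Euler characteristic. For each such annulus, choose a finite cover $B'\times I$ of that $I$-bundle with $B'$ oriented, such that $k$ boundary curves of $B'$ project homeomorphically, with the same orientation, to the relevant curve. The orientation cover followed by a cyclic cover will do. Glue $B'\times I$ to $k$ copies of $T\times[0,1]$ along the corresponding $k$ annuli.

The classes $A_j$ extend over each $B'\times I$ so as to vanish on its other vertical annuli. The resulting compact manifold lies in a covering space of $Y$, so it embeds in a finite cover by Theorem \ref{sep}. Make the map constant on the frontier and extend it by that constant.
\end{proof}

\begin{proposition}\label{propcusp}
Let $X$ be an irreducible, $\partial$-irreducible $3$-manifold with nonempty boundary. If $X$ has a cusped hyperbolic piece and no acylindrical piece, then $X$ virtually $1$-dominates $U_1$.
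\end{proposition}

\begin{proof}
By Lemma \ref{semi} and a passage to a regular cover, we may assume that each Seifert piece is a product $B\times S^1$ with $B$ of positive genus.

We may also assume that the fibers of adjacent Seifert pieces have intersection number $\pm1$. For a torus $T$ between two Seifert pieces with fibers $h,h'$, put $b_T=|h\cdot h'|$. For all other tori put $b_T=1$. Since $B$ has positive genus, it has a finite cover in which each boundary curve over the curve corresponding to $T$ has degree $b_T$. The induced cover of a torus between Seifert pieces corresponds, from either side, to the lattice spanned by $h$ and $h'$. So copies of these covers and of the other pieces glue up to a finite cover of $X$ with the required property.

Take a shortest chain of pieces from a cusped hyperbolic piece $M_0$ to a torus of $\partial X$ or to a piece with higher genus boundary. The intermediate pieces $Y_1,\dots,Y_n$, where $n\ge0$, are Seifert. Denote the successive tori of the chain by $T_0\subset\partial M_0$, $T_1,\dots,T_n$. Let $P$ be the union of the $Y_i$ glued along $T_1,\dots,T_{n-1}$, or a collar of $T_0$ if $n=0$.

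On each boundary torus of $P$ other than $T_0$ and $T_n$, choose a slope meeting the fiber once. If the piece on the other side is Seifert, choose its fiber. Dehn filling along these slopes turns each $Y_i$ into the product of $S^1$ and a surface with two boundary components, which pinches onto a thickened torus. This gives a map $\rho:P\to T_0$ that is the identity on $T_0$ and kills all the chosen slopes.

Apply Theorem \ref{hyp}(2) to $M_0$, $T_0$ and $U_1$. We obtain $f:M_0'\to U_1$ and tori $T^j$, with restrictions $A_j=f|_{T^j}$. Glue a copy of $P$ to each $T^j$, and map it to $\partial U_1$ by $A_j\circ\rho$.

Let $T\ne T_0$ be a boundary torus of $P$ that does not lie in $\partial X$. The maps $A_j\circ\rho|_T$ satisfy the hypotheses of Lemma \ref{absorb} for the piece on the other side of $T$. Glue the cover given by that lemma to the $k$ copies of $T$. After doing this for every $T$, we have a manifold $Q$ as in Lemma \ref{semi}, and a map $Q\to U_1$ that equals $*$ on all boundary tori not lying over $\partial X$.

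Embed $Q$ in a finite cover of $X$ and extend the map by $*$. The complement of $M_0'$ maps into $\partial U_1$, so the result is proper and has degree $1$.
\end{proof}

\subsection{Proof of Theorems \ref{tori} and \ref{main}}

The positive statements of Theorem \ref{main} follow from Section \ref{target} and Propositions \ref{propacyl} and \ref{propcusp}. Theorem \ref{tori} is a special case, since a manifold as in that theorem is $\partial$-irreducible and has a cusped hyperbolic piece.

For the negative statements, let $U$ be the target and let $f:M'\to U$ be a proper map from a finite cover of $M$. Since $\pi_2(U)=0$ and $\pi_2(U,\partial U)=0$, we can make $f$ constant on the lifts of the decomposing spheres and discs. So $\deg f$ is a sum of degrees of proper maps $X'\to U$, where $X'$ is a finite cover of a factor. Balls and closed factors contribute zero. We consider the other factors.

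In case (1), the double of $X'$ is a graph manifold, so it has zero simplicial volume. The double of $U_1$ has positive simplicial volume. Hence the degree is zero.

In case (2), $\partial X'$ is a union of tori, annuli, and horizontal boundaries of $I$-bundles. Homotope the map $f:\partial X'\to\partial U$ so that each dividing curve goes to a closed geodesic or a point. Let $\omega$ be the area form of $\partial U$. The integral of $f^*\omega$ over each part then depends only on the homotopy class of the restriction of $f$, because every map from a torus or sphere to $\partial U$ has degree zero. In particular, tori and annuli contribute zero.

The horizontal boundary of an $I$-bundle has an orientation-reversing involution $\tau$ that exchanges the ends of the fibers. The maps $f$ and $f\circ\tau$ on it are homotopic in $U$. Since $\pi_1\partial U$ is malnormal in $\pi_1U$, they are also homotopic in $\partial U$. So the integral equals its own negative. Again the degree is zero. \qed

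\section{Topological construction of virtual domination}\label{construction}

In this section we prove Theorem \ref{hyp}, modulo Theorem \ref{surface}.

\subsection{Initial data of the construction}\label{data}
Let $M$ be hyperbolic, and identify $\inte M$ with $\HH/G$, where $G$ is the holonomy group. Let $G^+\supset G$ be the lattice uniformizing the double of $M$ along its geodesic boundary; if there is no geodesic boundary, put $G^+=G$. All cusps of $G$ have rank two. We call the closures of the components of $\Omega(G)$ \emph{peripheral discs}. They are pairwise disjoint round discs, and only finitely many have diameter greater than any given $\epsilon>0$. There are none if $G=G^+$.

Fix a component $\Sigma\subset\partial M$ and a finite cover $\Sigma^*$ of it, with $\Sigma^*=\Sigma$ if $\Sigma$ is a torus. For $m\ge1$ and $r\ge0$, let $C$ be the compression body that is the boundary connected sum of $m$ copies of $\Sigma^*\times[0,1]$ and $r$ solid tori. Thus $\partial_-C$ consists of $m$ copies of $\Sigma^*$. Put $F=\partial_+C$.

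\begin{lemma}\label{body}
There is a subgroup $K<G$ such that $\mathcal M(K)$ is $C$ with the tori of $\partial_-C$ removed, and the following hold.
\begin{enumerate}
\item $\partial_-C$ corresponds to $m$ boundary components of the cover of $M$ determined by $K$, each a copy of the cover $\Sigma^*\to\Sigma$.
\item Each peripheral disc whose interior does not cover a component of $\partial_-C$ lies in $\Omega(K)$. The images of these discs are disjoint embedded discs in $F$, with diameters tending to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint closed round discs $O_1,\dots,O_{m+r}$ centred at points of $\Lambda(G)$, such that no peripheral disc meets two of them. For $i\le m$, let $K_i$ be a conjugate of $\pi_1\Sigma^*$. For $i>m$, let $K_i$ be generated by a loxodromic element whose two fixed points do not lie on a common peripheral disc. Then neither fixed point lies on a peripheral disc, since that disc would be invariant.

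Some small round disc centred at a point of $\Lambda(G)\cap\Omega(K_i)$ is disjoint from its other $K_i$-translates. An element of $G$ carries the exterior of this disc into $\inte O_i$. So after conjugating, we may assume that
\[
k(S^2\setminus\inte O_i)\subset\inte O_i\qquad\text{for all }k\in K_i\setminus\{1\}.
\]
By the Klein combination theorem \cite[Chapter VII]{Mas}, the $K_i$ generate their free product $K$, and $\mathcal M(K)$ is the boundary connected sum of the $\mathcal M(K_i)$. This gives (1). Moreover, each point of $\Lambda(K)$ either lies in a translate of some $\Lambda(K_i)$, or is the intersection of nested discs $k_1\cdots k_nO_{i_{n+1}}$ with diameters tending to zero. Here $k_j\in K_{i_j}\setminus\{1\}$ and $i_j\ne i_{j+1}$.

A peripheral disc containing a point of the first kind covers a component of $\partial_-C$. Suppose a peripheral disc $D$ contains a point of the second kind. Then $(k_1\cdots k_n)^{-1}D$ meets $O_{i_{n+1}}$, so it misses $O_{i_n}$. Hence $D\subset k_1\cdots k_{n-1}O_{i_n}$ for all $n$, which is impossible.

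So all other peripheral discs lie in $\Omega(K)$. They have trivial stabilizers in $K$, and hence embed disjointly in $F$. The diameters of their images tend to zero, because each has a translate meeting a fixed compact subset of $\Omega(K)$.
\end{proof}

We also call these images peripheral discs. An annulus $L\subset F$ with core curve $c$ is \emph{wide} if every peripheral disc meeting $c$ lies in $\inte L$.

Fix a collar $F\times[0,1]\subset C$ with $F=F\times\{1\}$, and put $B_L=L\times[\frac12,1]$. Let $E_L$ be the frontier of $B_L$ in $C$. It is an annulus with core $c\times\{\frac12\}$. The side of $E_L$ facing $B_L$ is its \emph{outer side}, and the other is its \emph{inner side}. When working in $\inte C=\HH/K$, we delete the boundary of $E_L$.

The following result is proved in Section \ref{geometry}.

\begin{theorem}\label{surface}
Let $L\subset F$ be a wide annulus. Then there is a possibly disconnected covering space $V$ of $\HH/G$ with the following properties.
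\begin{enumerate}
\item $V$ contains two lifts $E^0,E^1$ of $E_L$. For some $\epsilon>0$, these extend to disjoint embedded lifts of the $\epsilon$-neighbourhood of $E_L$ in $\HH/K$.
\item $V$ contains a compact embedded co-oriented surface $S$ such that $S\cap(E^0\cup E^1)=\partial S$ consists of the two core curves. It approaches both annuli from the outer side, and it induces opposite co-orientations on the two copies of the core of $E_L$.
\end{enumerate}
\end{theorem}

\subsection{Cancelling curves in pairs}

\begin{proposition}\label{cancel}
Let $N$ be a connected manifold, $\Gamma$ a finite wedge of circles, and $\iota:\Gamma\to N$ a map. Let $\phi_1,\dots,\phi_k:C\to N$ be maps with $\phi_j|_F\simeq\iota\circ\psi_j$, where $\psi_j:F\to\Gamma$. Suppose that
\begin{equation}\label{sum}
\sum_{j=1}^k\br{\psi_j^*\xi}=0\quad\text{in }\mathcal G(F)
\end{equation}
for each class $\xi\in H^1(\Gamma;\Z)$ dual to a circle of $\Gamma$. Then there are a finite cover $M'$ of $M$, whose boundary contains $k$ disjoint copies of $\partial_-C$, and a map $M'\to N$ that equals $\phi_j$ on the $j$-th copy and is constant on all other boundary components.
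\end{proposition}

\begin{proof}
Let $*$ be the image of the vertex of $\Gamma$. A multicurve whose components are labelled by circles of $\Gamma$ defines a \emph{collapse map} $F\to\Gamma$. It sends a thin band about each component across the corresponding circle, and everything else to the vertex. By transversality, each $\psi_j$ is homotopic to a collapse map.

{\bf Step I. Pairing the curves.} By \eqref{sum}, for each label there are finitely many null-homologous multicurves which, added to the curves with that label, give zero using only the relation for reversing co-orientations. Each of these multicurves defines a null-homotopic collapse map. So it gives a map $C\to N$ that is constant on $\partial_-C$. Add these maps to the list of the $\phi_j$. Now the curves occurring in all the maps can be grouped into pairs. Each pair consists of two occurrences of one curve, with the same label and opposite co-orientations.

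Choose an annular neighbourhood $L_c$ of each curve $c$ that occurs, so that disjoint curves have disjoint annuli and the annuli do not cover $F$. By Moore's theorem on cell-like decompositions of surfaces \cite[\S25]{Dav}, a diffeomorphism isotopic to the identity makes all peripheral discs as small as we like. Move the curves and annuli by its inverse. Then every $L_c$ is wide, and $F\setminus\bigcup L_c$ contains the image of a point of $\Lambda(G)$.

Finally, homotope each $\phi_j$ relative to $\partial_-C$ so that on $F\times[\frac14,1]$ it is the projection to $F$, followed by the collapse map and $\iota$.

{\bf Step II. Cut and paste.} Take one copy of $\HH/K$ for each $\phi_j$, and cut it along the annuli $E_{L_c}$ for the curves $c$ of $\phi_j$. Call the component containing the ends at $\partial_-C$ the \emph{main part}.

For each pair of occurrences of a curve $c$, take a copy of the pair $(V,S)$ that Theorem \ref{surface} gives for $L_c$, and cut it along $E^0$ and $E^1$. Match $E^0$ and $E^1$ with the two occurrences so that the co-orientations agree. Now reglue crosswise: the inner side of each annulus is glued to the outer side of the annulus matched with it.

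The resulting manifold has a local isometry to $\HH/G$. It is complete, since it is assembled from finitely many complete manifolds along annuli with disjoint neighbourhoods of uniform width. So it is a covering space of $\HH/G$.

Define a map from it to $N$ as follows. On the $j$-th main part use $\phi_j$. Send a product neighbourhood $S\times I$ of each surface $S$ across the circle given by its label, and compose with $\iota$. Send everything else to $*$. These definitions agree along the annuli.

{\bf Step III. Connecting the pieces.} Choose a small round half-ball $O\subset\mathcal M(K)$, contained in $(F\setminus\bigcup L_c)\times[\frac12,1]$ and centred at the image of a point of $\Lambda(G)$. Let $\widetilde O$ be a lift. Choose elements $g_j\in G$, one for each main part, such that the half-spaces $g_j(\HH\setminus\widetilde O)$ have disjoint closures. High powers of loxodromic elements with repelling points in the interior of $\widetilde O$ and distinct attracting points will do.

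Remove $O$ from each main part. Glue all the main parts, by the maps $g_j$, to the complement in $\HH$ of these half-spaces, and map this complement to $*$. We again have a covering space, and now one component contains all the main parts and all the surfaces $S$.

This component is the interior of a covering space $\widehat M$ of $M$, whose boundary contains all the copies of $\partial_-C$. Our map extends to $\widehat M$. It equals $*$ outside a compact set that meets $\partial\widehat M$ only in these copies. Enlarge this set to a compact connected submanifold, embed it in a finite cover of $M$ by Theorem \ref{sep}, and extend the map by $*$. The copies added in Step I carry constant maps, so the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{hyp}}

We start with (3). Take $m=1$ and $r=0$, so that $C=\Sigma\times[0,1]$, and let $\Gamma$ be the standard $1$-skeleton of $T'$. Let $\theta\in H^1(\Sigma;\Z)$ be a primitive class vanishing on the common slope. Then $A_j$ is homotopic to a map to $S^1$ representing $\theta$, followed by a loop in $\Gamma$. The homology classes of these loops sum to zero. Since $\br{n\theta}=n\br\theta$, condition \eqref{sum} holds, and Proposition \ref{cancel} applies.

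For (1), take a Heegaard splitting $N=C_N\cup H$, where $H$ is a handlebody and $\partial_-C_N=\partial N$. Write $C_N$ as the boundary connected sum of collars of the $m$ components of $\partial N$ and $r$ solid tori. Choose $\Sigma^*$ with genus at least that of each component of $\partial N$. Let $C$ be the compression body of Lemma \ref{body} with $m$ copies of $\Sigma^*\times[0,1]$ and $r+1$ solid tori.

By pinching the surfaces and collapsing the last solid torus, we get a map $\phi_0:C\to C_N$. It sends $F$ to $\partial H$, and sends the components of $\partial_-C$ to the respective components of $\partial N$ with degree $1$. Let $\iota:\Gamma\to H$ be a spine that is a wedge of circles, and write $\phi_0|_F\simeq\iota\circ\psi_0$.

Let $\mathcal V\subset H^1(F;\Z)$ consist of the classes vanishing on the meridian and longitude of the last solid torus. Lemma \ref{group}(3) applies to $\mathcal V$, and $\psi_0^*H^1(\Gamma;\Z)\subset\mathcal V$. Let $e_1,\dots,e_s$ be the following curves on $F$:
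\begin{itemize}
\item[(I)] a standard symplectic system on each summand $\Sigma^*$;
\item[(II)] the meridians of the first $r$ solid tori;
\item[(III)] their longitudes.
\end{itemize}
Let $\theta_1,\dots,\theta_s$ be the dual basis of $\mathcal V$.

{\bf Maps of degree zero.} For $\theta\in\mathcal V$, let $\psi_{\theta,l}:F\to\Gamma$ be a map $F\to S^1$ representing $\theta$, followed by the loop $\psi_0(e_l)$. In each of the following cases, there is a map $\phi_{\theta,l}:(C,\partial_-C)\to(N,\partial N)$ whose restriction to $F$ is homotopic to $\iota\circ\psi_{\theta,l}$, and which has degree zero on each component of $\partial_-C$.
\begin{itemize}
\item $e_l$ has type I, and $\theta$ vanishes on all meridians. Then $\theta$ extends over $C$, and $e_l$ is homotopic in $C$ to a loop in $\partial_-C$. Compose the map $C\to S^1$ with the image of this loop under $\phi_0$, which lies in $\partial N$.
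\item $e_l$ has type II. Then $\phi_0(e_l)$ is null-homotopic in $N$, and we take a constant map.
\item $e_l$ has type III, and $\theta=-\theta_l$. Then $\theta$ extends to a class on $C$ vanishing on $\partial_-C$, so we can take $\phi_{\theta,l}$ to be constant on $\partial_-C$.
\end{itemize}

{\bf Choice of the family.} For $\xi\in H^1(\Gamma;\Z)$, write $x=\psi_0^*\xi=\sum_lx_l\theta_l$. Then $\psi_{\theta,l}^*\xi=x_l\theta$. By Lemma \ref{group},
\begin{equation}\label{quad}
\br x=\sum_lx_l\br{\theta_l}+q(x)\delta,\qquad q(x)=\sum_{l<l'}x_lx_{l'}\,(\theta_l\cdot\theta_{l'})\bmod2.
\end{equation}
The quadratic form $q$ on $\mathcal V/2\mathcal V$ satisfies $q(x+y)=q(x)+q(y)+x\cdot y$. Cup products vanish on a graph, so $q$ is linear on the image of $\psi_0^*$. Also, $q$ vanishes on every vector whose coordinates of types I and II are zero. Hence there is a set $\mathcal L$ of indices of types I and II such that
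\begin{equation}\label{linear}
q(x)=\sum_{l\in\mathcal L}x_l\bmod2\qquad\text{for all }x\in\psi_0^*H^1(\Gamma;\Z).
\end{equation}

Choose basis classes $\alpha,\beta$ of type I with $\alpha\cdot\beta=\pm1$. Consider the family of maps
\[
\phi_0;\qquad\phi_{-\theta_l,l}\quad(1\le l\le s);\qquad\phi_{\alpha,l},\ \phi_{\beta,l},\ \phi_{-\alpha-\beta,l}\quad(l\in\mathcal L).
\]
By \eqref{quad} and \eqref{linear}, the sum in \eqref{sum} for this family is
\[
\br x-\sum_lx_l\br{\theta_l}+\sum_{l\in\mathcal L}x_l\big(\br\alpha+\br\beta-\br{\alpha+\beta}\big)=\Big(q(x)+\sum_{l\in\mathcal L}x_l\Big)\delta=0.
\]

Proposition \ref{cancel} now gives a finite cover $M'$ and a map $f:M'\to N$. We move its constant boundary values into $\partial N$, so that $f$ is proper. Its degree can be computed over any component of $\partial N$. There $\phi_0$ contributes $1$, and all other maps contribute $0$. This proves (1).

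In the situation of (2), we have $\partial_-C=\Sigma$. The maps with index of type II or III are constant on $\Sigma$. If $l$ has type I, then $\phi_{\theta,l}$ induces the homomorphism $z\mapsto\theta(z)\,(\phi_0)_*[e_l]$ on $H_1(\Sigma)$. So the two maps $\phi_{-\theta_l,l}$ of type I sum to $-(\phi_0)_*$, and each triple with $l\in\mathcal L$ sums to zero. This proves (2). \qed

\section{Proof of Theorem \ref{surface}}\label{geometry}

We keep the notation of Section \ref{data}. Fix a wide annulus $L$ with core $c$ and boundary curves $\partial_0L$ and $\partial_1L$. Let $C_L$ be the closure of $\mathcal M(K)\setminus B_L$ in $\mathcal M(K)$. A \emph{crossing path} is a path in $\Omega(K)$ that projects to a path in $L$ from $\partial_0L$ to $\partial_1L$.

\subsection{A subgroup whose limit set runs along $L$}

\begin{proposition}\label{join}
There is a group $J$ with $K<J<G$ such that the following hold.
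\begin{enumerate}
\item $\Omega(J)/J$ is compact.
\item The preimage of $C_L$ lies in $\HH\cup\Omega(J)$, and the induced map $C_L\to\mathcal M(J)$ is an embedding.
\item Every crossing path meets $\Lambda(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a surface circle $\sigma$ of $G^+$, let $G_\sigma$ be its stabilizer in $G^+$, and let $\CH(\sigma)$ be its closed convex hull in $\HH\cup S^2$. The complement of $\CH(\sigma)$ has two components, one for each complementary domain of $\sigma$.

If two surface circles meet, then their stabilizers share a loxodromic element by Theorem \ref{finite}(2), so their hulls meet in $\HH$. The group $G_\sigma$ acts cocompactly on $\CH(\sigma)\cap\HH$. It follows that, for surface circles $\sigma$ and $\beta$,
\begin{equation}\label{cosets}
\{g\in G^+:g\CH(\beta)\cap\CH(\sigma)\ne\emptyset\}\ \text{ is a finite union of sets }G_\sigma gG_\beta.
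\end{equation}

Let $\mathcal S$ be the set of $G^+$-translates of the boundary circles of peripheral discs. These are surface circles. Each lies in a peripheral disc, and only finitely many have diameter greater than any given $\epsilon>0$.

{\bf Step I. Circles that the limit set should contain.} Let $x\in\Omega(K)$ lie over a point of $c$. We choose a Jordan domain $\Delta_x\ni x$ bounded by a surface circle $\gamma_x$. If $x$ is interior to a peripheral disc, take the interior of that disc. Otherwise $x\in\Lambda(G)$, and we use Theorem \ref{ubiq}. Since $L$ is wide and the diameters of the peripheral discs tend to zero, we can take $\Delta_x$ so small that its closure, and all peripheral discs meeting its closure, project into $\inte L$.

In both cases, $\gamma_x$ is not contained in the interior of a peripheral disc. So if a peripheral disc meets $\gamma_x$, then so does its boundary circle.

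Keep finitely many $\Delta_x$ whose images cover $c$. Let $\mathcal A$ consist of their boundary circles $\gamma_x$ and all circles of $\mathcal S$ meeting one of these. The union $Z$ of the circles of $\mathcal A$ is compact and projects into $\inte L$. By \eqref{cosets}, the circles of $\mathcal S$ meeting $\gamma_x$ form finitely many $G_{\gamma_x}$-orbits.

Every crossing path meets $KZ\cap\Lambda(G)$. Indeed, after a translation by $K$ it enters some $\Delta_x$, so it meets $\gamma_x$. If it does so at a point of $\Omega(G)$, then this point is interior to a peripheral disc $D$. As $D$ projects into $\inte L$, the path also meets $\partial D$, which belongs to $\mathcal A$.

{\bf Step II. Keeping the limit set inside $L$.} Choose a compact ball $Y_0\subset\HH$ that meets every $\CH(\gamma_x)$, and meets $kY_0$ for all $k$ in a finite generating set of $K$. Put
\[
Y=K\Big(Y_0\cup\bigcup_{\sigma\in\mathcal A}\CH(\sigma)\Big).
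\]
This set is connected. The set in parentheses is compact in $\HH\cup\Omega(K)$, so $\overline Y\cap S^2=\Lambda(K)\cup KZ$.

By Theorem \ref{ubiq}, the compact surface $(\Omega(K)/K)\setminus\inte L$ is covered by the images of finitely many Jordan domains $\Delta'_i$, bounded by surface circles $\beta_i$, each contained in a round half-ball disjoint from $\overline Y$. Then $\CH(\beta_i)$ separates $\Delta_i'$ from $Y$. Consider the set
\[
\mathcal E=\{g\in G^+:g\CH(\beta_i)\cap Y\ne\emptyset\text{ for some }i\}.
\]
By \eqref{cosets}, it is a finite union of sets of the forms
\[
KgG_{\beta_i},\qquad KG_{\gamma_x}gG_{\beta_i},\qquad KG_{\gamma_x}G_\sigma gG_{\beta_i}.
\]
So $\mathcal E$ is closed in the profinite topology, by Theorem \ref{sep}. Since $1\notin\mathcal E$, some finite index normal subgroup $G_0<G^+$ misses $\mathcal E$. Since $K\mathcal E=\mathcal E$, the group $G'=KG_0$ misses $\mathcal E$ as well.

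Let $J^+$ be generated by $K$ and the groups $G'\cap G_\sigma$ for $\sigma\in\mathcal A$. It is finitely generated, because $\mathcal A$ is a finite union of orbits of the groups $G'\cap G_{\gamma_x}$. Its limit set contains $KZ$.

Each element $g$ of one of the generating subgroups satisfies $gY\cap Y\ne\emptyset$, so $J^+Y$ is connected. This set misses every $\CH(\beta_i)$, since $J^+<G'$. Hence $\Lambda(J^+)$ misses every $\Delta'_i$. Therefore $\Lambda(J^+)\cap\Omega(K)$ projects into $\inte L$.

Put $J=J^+\cap G$. By Theorem \ref{finite}, both $J^+$ and $J$ are geometrically finite. Moreover $\Lambda(J)=\Lambda(J^+)\cap\Lambda(G)$, since there are no exceptional points when all cusps of $G$ have rank two. So (3) holds by Step I, and the preimage $\widetilde C_L$ of $C_L$ lies in $\HH\cup\Omega(J)$.

{\bf Step III. Embedding $C_L$.} The manifold $C_L$ is the union of a compact set and finitely many cusp neighbourhoods, whose groups are maximal parabolic subgroups of $G$. We take these neighbourhoods from a $G$-invariant family of disjoint horoballs. By proper discontinuity, the elements $g\in J$ with $g\widetilde C_L\cap\widetilde C_L\ne\emptyset$ form finitely many double cosets $KgK$.

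By Theorem \ref{sep}, some finite index subgroup of $J$ contains $K$ and misses all of these double cosets other than $K$. Replace $J$ by this subgroup. The limit set is unchanged, and (2) now holds.

{\bf Step IV. Removing rank one cusps.} Suppose that $J$ has a rank one cusp. Put its fixed point at $\infty$, with stabilizer generated by $z\mapsto z+1$. Since $J$ is geometrically finite, for large $R$ the quotients by this stabilizer of the two half-spaces over $\{\pm\operatorname{Im}z\ge R\}$ embed disjointly in $\mathcal M(J)$. For large $R$ they also miss $C_L$.

The stabilizer of $\infty$ in $G$ has rank two. So it contains a translation $t$ by a number with imaginary part $R+R'$, for some $R'>R$. Delete the regions over $\{\operatorname{Im}z>R\}$ and $\{\operatorname{Im}z<-R'\}$, and identify their frontiers by $t$. By Maskit's second combination theorem \cite[Chapter VII]{Mas}, the result is the Kleinian manifold of the geometrically finite group generated by $J$ and $t$.

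This group has one fewer rank one cusp. Property (2) persists because $C_L$ was not touched, and (3) persists because the limit set has only grown. After finitely many such steps there are no rank one cusps, which gives (1).
\end{proof}

\subsection{Construction of the surface}

\begin{proof}[Proof of Theorem \ref{surface}]
Let $J$ be given by Proposition \ref{join}, and regard $C_L$ as a submanifold of $\mathcal M(J)$ with frontier $E_L$. The embedding extends to a neighbourhood of the compact annulus $E_L$ in $\mathcal M(K)$. Such a neighbourhood contains a hyperbolic $\epsilon$-neighbourhood of $E_L\cap\inte C$ for some $\epsilon>0$.

The closure of $(\Omega(J)/J)\setminus C_L$ is a compact surface with boundary $\partial_0L\cup\partial_1L$. Let $S_0$ be its component containing $\partial_0L$.

Suppose first that $\partial S_0=\partial_0L$. Push $S_0$ into $\HH/J$, sliding its boundary along $E_L$ to the core curve. The resulting surface lies on the outer side of $E_L$. Let $V$ consist of two copies of $\HH/J$, and let $S$ consist of the two copies of this surface, with opposite co-orientations.

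Now suppose that $\partial S_0=\partial_0L\cup\partial_1L$. Let $J_0<J$ be the image of $\pi_1S_0$. The surface $S_0$ lifts homeomorphically to the cover $(\HH\cup\Omega(J))/J_0$ of $\mathcal M(J)$. For $i=0,1$, the annulus $E_L$ deformation retracts to $\partial_iL$. So it has a homeomorphic lift $E^i$ meeting the lift of $S_0$ along its copy of $\partial_iL$.

We claim that $E^0\ne E^1$. Let $\widetilde L\subset\Omega(K)$ be a component of the preimage of $L$, with boundary components $\partial_0\widetilde L$ and $\partial_1\widetilde L$. Let $\widetilde S_0\subset\Omega(J)$ be the component of the preimage of $S_0$ that contains $\partial_0\widetilde L$. We may take $J_0$ to be its stabilizer, so that $\widetilde S_0$ is the full preimage of the lift of $S_0$.

The interior of $\widetilde S_0$ is connected, lies in $\Omega(K)$, and misses the preimage of $C_L$. Hence $\widetilde S_0\subset\widetilde L$. If $E^0=E^1$, then both boundary curves of $E^0$ lie in the lift of $S_0$, so $\widetilde S_0$ also contains $\partial_1\widetilde L$. It then contains a crossing path lying in $\Omega(J)$. This contradicts Proposition \ref{join}(3), and the claim follows.

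Put $V=\HH/J_0$. Let $S$ be obtained by pushing the lift of $S_0$ into $V$, sliding its boundary along $E^0$ and $E^1$ to the core curves. It approaches both annuli from the outer side. Co-orient $S$ toward $S_0$. This co-orientation points toward $\partial_0L$ in $E^0$ and toward $\partial_1L$ in $E^1$, so the two induced co-orientations of the core are opposite.
\end{proof}

\end{document}
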